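\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\e}{\mathrm e}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]

\begin{document}

\title[A short proof for logarithmic exponential sums]
{A short proof of the sharp bound for logarithmic exponential sums
with multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a multiplicative function $f$ bounded by $1$, and a reduced fraction
$a/q$ with $q\leq x$ and $|\alpha-a/q|\leq1/(qx)$, we show that
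\[
 \left|\sum_{n\leq x}\frac{f(n)}n\e(n\alpha)\right|
 \leq\frac4{\sqrt6}\frac{\log x}{\sqrt q}+O(\log q+\log\log x),
\]
with $1$ in place of $4/\sqrt6$ for completely multiplicative $f$.
Neither constant can be lowered. This contains a recent theorem of Gou.
One argument covers every $q$. It rests on an elementary mean square
estimate over the numerators $a$, and uses no form of Hal\'asz's theorem
or of Ramar\'e's identity.
\end{abstract}

\maketitle

\section{Introduction}

Write $\U:=\{z\in\C:|z|\leq1\}$ and $\e(t):=\exp(2\pi it)$. Given a
multiplicative function $f:\N\to\U$, put
\[
 L_f(x,\alpha):=\sum_{n\leq x}\frac{f(n)}n\e(n\alpha).
\]
We seek bounds for this sum in terms of a rational approximation
\begin{equation}\label{eq:approx}
 |\alpha-a/q|\leq\frac1{qx},\qquad (a,q)=1,\qquad 1\leq q\leq x.
\end{equation}
The work of Montgomery and Vaughan \cite{MV1977} on the unweighted sums
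leads to
\begin{equation}\label{eq:MV}
 L_f(x,\alpha)\ll\frac{\log x}{\sqrt{\phi(q)}}+\log q.
\end{equation}
Granville and Lamzouri \cite{GL} recorded this estimate and predicted that
the totient is unnecessary.

\begin{conjecture}[Granville--Lamzouri {\cite[(1.5)]{GL}}]\label{conj:GL}
The bound \eqref{eq:MV} remains true with $q$ in place of $\phi(q)$.
\end{conjecture}

They also identified $4/\sqrt6$ as the correct leading constant for small
$q$. Gou proved the conjecture with this constant.

\begin{thm}[Gou {\cite[Theorem~1.1]{Gou1}}]\label{thm:Gou}
For every multiplicative $f:\N\to\U$ we have, uniformly under
\eqref{eq:approx} as $x\to\infty$,
\[
 |L_f(x,\alpha)|
 \leq\left(\frac4{\sqrt6}+o(1)\right)\frac{\log x}{\sqrt q}+O(\log q).
\]
For completely multiplicative $f$ the same holds with $1$ in place of
$4/\sqrt6$. In neither case can the constant be lowered.
\end{thm}

The proof in \cite{Gou1} has three parts. For $q<\log x$ it relies on the
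major arc asymptotics of \cite{GL}, which build on the pretentious methods
of Granville, Harper and Soundararajan \cite{GHS}. For $q>(\log x)^2$ it
quotes \eqref{eq:MV}. In between it uses a two-prime Ramar\'e identity,
together with the Brun--Titchmarsh and Siegel--Walfisz theorems. One may
also go through the harder unweighted problem, which we do not address.
This was done by Gou \cite{Gou2} with the sharp constants and by Robles
\cite{Robles} without them. Both of those papers use the pretentious large
sieve of \cite{GHS}.

We give a short proof of Theorem~\ref{thm:Gou} whose only inputs, apart
from elementary facts, are the Brun--Titchmarsh and Siegel--Walfisz
theorems. It yields a slightly more precise statement. From now on
\[
 C:=\begin{cases}
 1&\text{if $f$ is completely multiplicative},\\
 4/\sqrt6&\text{otherwise}.
 \end{cases}
\]

\begin{thm}\label{thm:main}
If $f:\N\to\U$ is multiplicative, $x\geq3$, and \eqref{eq:approx} holds,
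then
\begin{equation}\label{eq:main}
 |L_f(x,\alpha)|\leq C\,\frac{\log x}{\sqrt q}+O(\log q+\log\log x).
\end{equation}
\end{thm}

Implied constants are absolute unless a subscript indicates otherwise.

\subsection{Structure of the proof}

The identity $\log=1*\Lambda$ reduces the problem to bounding
\[
 \sum_{p\leq t}\frac{\log p}p\,|L_f(t/p,ap/q)|.
\]
The primes $p\leq q^2$ contribute only an error term
(Section~\ref{sec:small}). The larger primes average the numerator $ap$
over the reduced classes modulo $q$ (Section~\ref{sec:large}). So it is
enough to prove the theorem on average, in the form
\begin{equation}\label{eq:mean-intro}
 \Bigg(\frac1{\phi(q)}\sum_{u\in(\Z/q\Z)^\times}|L_f(X,u/q)|^2\Bigg)^{1/2}
 \leq C\,\frac{\log X}{\sqrt q}+O(1).
\end{equation}
For this (Section~\ref{sec:mean}) we factor $n=dm$, where $(m,q)=1$ and
$d\mid q^\infty$, that is, $d$ is composed of primes dividing $q$. With
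logarithmic weights, the dependence of the range of $m$ on $d$ is
negligible. The sum is then a convolution on $(\Z/q\Z)^\times$. The factor
coming from $d$ has Fourier coefficients at most $C\sqrt q$, and the factor
coming from $m$ is trivially at most $(\log X)/q$ at every point.
Parseval's identity gives \eqref{eq:mean-intro}. No cancellation in any
character sum of $f$ is needed, so no exceptional character has to be
singled out.

Several ingredients come from earlier work. The use of $\log=1*\Lambda$
here is due to Montgomery and Vaughan \cite{MV1977}. Robles \cite{Robles}
also passes from that identity to a mean square over reduced classes, and
factors $n=dm$; he then appeals to \cite{GHS} and to the Carleson--Hunt
inequality. Averages over reduced classes occur in \cite{Gou2} as well. The
Gauss sum computation that produces $C$ is that of
\cite[Lemma~4.2]{Gou1}, and we prove it again in full. The use of Ramanujan
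sums for short initial segments follows \cite[Section~3]{Gou1}. What we add
is the sharp estimate \eqref{eq:mean-intro}, proved elementarily for all
$X$ and $q$, and the observation that a single prime variable turns it into
a pointwise bound with the same constant.

\section{Preliminary reductions}\label{sec:reductions}

By \eqref{eq:approx} we have $|L_f(x,\alpha)-L_f(x,a/q)|\leq2\pi/q$, so we
may take $\alpha=a/q$. The bound $|L_f(x,\alpha)|\leq1+\log x$ gives
\eqref{eq:main} if $q=1$ or $x\leq q^2$. We therefore assume that
\[
 q\geq2,\qquad x>y:=q^2.
\]

We shall use two simple facts repeatedly. First, for $0<A\leq B$ and any
class $v$ modulo $k$, separating the first term and comparing the others
with an integral gives
\begin{equation}\label{eq:harmonic}
 \sum_{\substack{A<m\leq B\\ m\equiv v\ (\mathrm{mod}\ k)}}\frac1m
 \leq\min\Big(1,\frac1A\Big)+\frac{\log(B/A)}k.
\end{equation}
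In particular $|L_f(B,\beta)-L_f(A,\beta)|\leq1+\log(B/A)$ for all real
$\beta$. Second, for any complex numbers $E(v)$,
\begin{equation}\label{eq:parseval}
 \sum_{h\bmod q}\bigg|\sum_{v\bmod q}E(v)\e(hv/q)\bigg|^2
 =q\sum_{v\bmod q}|E(v)|^2.
\end{equation}

For $t\geq y$ consider
\[
 T(t):=\sum_{n\leq t}\frac{f(n)\log n}n\e(an/q)
 =\sum_{km\leq t}\frac{\Lambda(k)f(km)}{km}\e(akm/q).
\]
Discard the terms in which $k$ is not prime. When $k=p$ is prime, replace
$f(pm)$ by $f(p)f(m)$, which affects only the terms with $p\mid m$. The two
steps cost $\ll\log t\sum_p(\log p)/p^2\ll\log t$. Hence
\begin{equation}\label{eq:decomposition}
 |T(t)|\leq\sum_{p\leq t}\frac{\log p}p\,|L_f(t/p,ap/q)|+O(\log t)
 =T_1(t)+T_2(t)+O(\log t),
\end{equation}
where $T_1(t)$ is the part of the sum with $p\leq y$, and $T_2(t)$ is the
part with $y<p\leq t$.

\section{The small primes}\label{sec:small}

This range needs only the bound $|f|\leq1$.

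\begin{prop}\label{prop:small}
For $t\geq y$ we have $T_1(t)\ll\log t+\log^2q$.
\end{prop}

\begin{proof}
Put
\[
 V(h):=\sum_{q<m\leq t}\frac{f(m)}m\e(hm/q),\qquad
 B(h):=\sum_{\substack{p\leq y\\ p\equiv h\ (\mathrm{mod}\ q)}}
 \frac{\log p}p.
\]
For $p\leq y$ we have $L_f(t/p,ap/q)=V(ap)+O(\log q)$ by
\eqref{eq:harmonic}. Since $\sum_{p\leq y}(\log p)/p\ll\log q$, it follows
that
\[
 T_1(t)=\sum_{h=1}^qB(h)|V(ah)|+O(\log^2q).
\]
By \eqref{eq:harmonic}, the sum of $1/m$ over the $m\in(q,t]$ in one class
modulo $q$ is at most $(1+\log t)/q$. Thus \eqref{eq:parseval} gives
$\sum_{h=1}^q|V(ah)|^2\leq(1+\log t)^2$. Treating the possible term $p=h$
separately, \eqref{eq:harmonic} also gives
\[
 B(h)\ll\frac{\log h}h+\frac{\log^2q}q\qquad(1\leq h\leq q),
\]
so $\sum_{h=1}^qB(h)^2\ll1$. The Cauchy--Schwarz inequality finishes the
proof.
\end{proof}

\section{Gauss sums and the mean square}\label{sec:mean}

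For a character $\chi$ modulo $r$, set
$\tau(\chi,n):=\sum_{u\bmod r}\chi(u)\e(nu/r)$. A change of variable shows
that $\tau(\chi,vn)=\overline\chi(v)\tau(\chi,n)$ when $(v,r)=1$. We recall
from \cite[\S9.2 and \S4.1]{MVbook} that
$|\tau(\chi,n)|=|\chi(n)|\sqrt r$ for primitive $\chi$, and that for
principal $\chi$ the sum $\tau(\chi,n)$ is Ramanujan's sum
\begin{equation}\label{eq:ramanujan}
 c_r(n)=\sum_{s\mid(r,n)}s\,\mu(r/s).
\end{equation}

\begin{lem}\label{lem:gauss}
For each character $\chi$ modulo $q$, the sum
\[
 D(\chi):=\sum_{d\mid q^\infty}\frac{f(d)\tau(\chi,d)}d
\]
satisfies $|D(\chi)|\leq C\sqrt q$.
\end{lem}

\begin{proof}
Write $\chi=\prod_{p^\nu\Vert q}\chi_p$, with $\chi_p$ a character modulo
$p^\nu$. For $d=\prod_{p\mid q}p^{k_p}$ the Chinese remainder theorem gives
\[
 \tau(\chi,d)=\prod_{p^\nu\Vert q}
 \chi_p(q/p^\nu)\,\overline{\chi_p}(d/p^{k_p})\,\tau(\chi_p,p^{k_p}).
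\]
Let $\xi_p$ be the product of $\overline{\chi_\ell}(p)$ over the primes
$\ell\mid q$ other than $p$. Then $|\xi_p|=1$ and
$\prod_p\overline{\chi_p}(d/p^{k_p})=\prod_p\xi_p^{k_p}$, so
\[
 |D(\chi)|=\prod_{p\mid q}|D_p|,\qquad
 D_p:=\sum_{k\geq0}\frac{f(p^k)\xi_p^k\,\tau(\chi_p,p^k)}{p^k}.
\]

Suppose that $\chi_p$ is induced by a primitive character $\chi^*$ modulo
$p^j$ with $j\geq1$. Summing first over $u$ in a fixed class modulo $p^j$,
we see that $\tau(\chi_p,p^k)$ vanishes for $k<\nu-j$, and equals
$p^{\nu-j}\tau(\chi^*,p^{k+j-\nu})$ otherwise. So only $k=\nu-j$
contributes, and $|D_p|\leq p^{j/2}\leq p^{\nu/2}$.

If $\chi_p$ is principal, then \eqref{eq:ramanujan} gives, with
$z_k:=f(p^k)\xi_p^k\in\U$,
\[
 D_p=-z_{\nu-1}+\Big(1-\frac1p\Big)\sum_{i\geq0}\frac{z_{\nu+i}}{p^i}.
\]
Thus $|D_p|\leq2$, which is at most $p^{\nu/2}$ unless $p^\nu\in\{2,3\}$.
Consequently
$|D(\chi)|\leq\frac2{\sqrt2}\cdot\frac2{\sqrt3}\sqrt q=\frac4{\sqrt6}\sqrt q$.

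When $f$ is completely multiplicative we have $z_k=z^k$ with $z\in\U$, and
the last display becomes $D_p=z^{\nu-1}(z-1)/(1-z/p)$. As
$p|1-z/p|^2-|1-z|^2=(p-1)(1-|z|^2/p)\geq0$, we get $|D_p|\leq\sqrt p$. Now
every factor is at most $p^{\nu/2}$, and $|D(\chi)|\leq\sqrt q$.
\end{proof}

Let $G:=(\Z/q\Z)^\times$, and for $g:G\to\C$ define
\[
 \|g\|^2:=\frac1{\phi(q)}\sum_{u\in G}|g(u)|^2,\qquad
 \widehat g(\chi):=\sum_{u\in G}g(u)\chi(u).
\]
Parseval's identity on $G$ reads
$\sum_\chi|\widehat g(\chi)|^2=\phi(q)^2\|g\|^2$.

\begin{prop}\label{prop:mean}
For every $X\geq1$, the function $F_X(u):=L_f(X,u/q)$ on $G$ satisfies
\[
 \|F_X\|\leq C\,\frac{\log X}{\sqrt q}+O(1).
\]
\end{prop}

\begin{proof}
Put $Y:=q^4$, and suppose first that $X\leq Y$. Expanding the square and
applying \eqref{eq:ramanujan} off the diagonal, we find that
\[
 \|F_X\|^2
 =\sum_{m,n\leq X}\frac{f(m)\overline{f(n)}}{mn}\frac{c_q(m-n)}{\phi(q)}
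 \leq\zeta(2)+\frac2{\phi(q)}\sum_{s\mid q}\sum_{m,k\leq Y}\frac s{m(m+ks)}.
\]
The last summand is at most $1/(mk)$, and $q$ has at most $2\sqrt q$
divisors. Hence $\|F_X\|^2\ll1+\sqrt q(\log q)^2/\phi(q)\ll1$.

Now let $X>Y$. Since $\|F_Y\|\ll1$, it suffices to estimate $F_X-F_Y$.
Factoring $n=dm$ with $d\mid q^\infty$ and $(m,q)=1$ gives
\[
 F_X(u)-F_Y(u)=\sum_{d\mid q^\infty}\frac{f(d)}d\sum_{v\in G}M_d(v)\e(duv/q),
 \qquad
 M_d(v):=\sum_{\substack{Y/d<m\leq X/d\\ m\equiv v\ (\mathrm{mod}\ q)}}
 \frac{f(m)}m.
\]
Let $W(u)$ be the same expression with every $M_d$ replaced by $M_1$. Then
\[
 F_X-F_Y=W+\sum_{d\mid q^\infty}\frac{f(d)}dR_d,\qquad
 R_d(u):=\sum_{v\in G}\big(M_d(v)-M_1(v)\big)\e(duv/q),
\]
and all the series converge absolutely.

For the main term, the relation
$\tau(\chi,dv)=\overline\chi(v)\tau(\chi,d)$ shows that
$\widehat W(\chi)=D(\chi)\widehat{M_1}(\overline\chi)$. By
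\eqref{eq:harmonic} we have
$|M_1(v)|\leq1/Y+q^{-1}\log(X/Y)\leq q^{-1}\log X$. Parseval's identity and
Lemma~\ref{lem:gauss} therefore give
\[
 \|W\|\leq C\sqrt q\,\|M_1\|\leq C\,\frac{\log X}{\sqrt q}.
\]

It remains to bound the $R_d$. The difference $M_d(v)-M_1(v)$ is a sum over
$Y/d<m\leq Y$ minus a sum over $X/d<m\leq X$. By \eqref{eq:harmonic} and the
inequality $\min(1,d/Y)\leq(d/Y)^{1/4}$,
\[
 |M_d(v)-M_1(v)|\leq2\min\Big(1,\frac dY\Big)+\frac{2\log d}q
 \ll\frac{d^{1/4}}q.
\]
The map $u\mapsto du$ takes each value modulo $q$ at most $d$ times, so
\eqref{eq:parseval} yields
\[
 \|R_d\|\leq\sqrt{dq}\,\|M_d-M_1\|\ll\frac{d^{3/4}}{\sqrt q}.
\]
Finally,
\[
 \sum_{d\mid q^\infty}\frac{\|R_d\|}d
 \ll\frac1{\sqrt q}\prod_{p\mid q}\big(1-p^{-1/4}\big)^{-1}\ll1,
\]
because $(1-p^{-1/4})^{-1}\leq\sqrt p$ for all but finitely many primes.
\end{proof}

\section{The large primes}\label{sec:large}

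We need two classical theorems on primes in a class $u\in G$. The
Brun--Titchmarsh inequality \cite[Theorem~2]{MV1973} states that
\begin{equation}\label{eq:BT}
 \#\{p\leq s:p\equiv u\ (\mathrm{mod}\ q)\}
 \leq\frac{2s}{\phi(q)\log(s/q)}\qquad(s>q),
\end{equation}
and the Siegel--Walfisz theorem \cite[\S11.3]{MVbook} implies that
\begin{equation}\label{eq:SW}
 \sum_{\substack{p\leq s\\ p\equiv u\ (\mathrm{mod}\ q)}}\log p
 =\frac s{\phi(q)}+O\Big(\frac s{\log^2s}\Big)
 \qquad(s\geq2,\ q\leq\log^2s).
\end{equation}

\begin{prop}\label{prop:large}
For $t\geq y$ we have
\[
 T_2(t)\leq\frac C2\,\frac{\log^2t}{\sqrt q}+O(\log t).
\]
\end{prop}

\begin{proof}
For $P\geq y$ and $u\in G$ we have
\begin{equation}\label{eq:primes}
 \sum_{\substack{P<p\leq2P\\ p\equiv u\ (\mathrm{mod}\ q)}}\frac{\log p}p
 \leq\frac{\log2+O(\eta_P)}{\phi(q)},\qquad
 \eta_P:=\min\Big(1,\frac q{\log^2P}\Big).
\end{equation}
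Indeed, if $q\leq\log^2P$ this follows from \eqref{eq:SW} by partial
summation. Otherwise $\eta_P=1$, and \eqref{eq:BT} bounds the sum by
$8/\phi(q)$ because $P\geq q^2$.

Let $P$ run over the $O(\log t)$ numbers $2^jy<t$ with $j\geq0$. For
$P<p\leq2P$ we have $p\nmid q$ and $L_f(t/p,ap/q)=F_{t/P}(ap)+O(1)$. These
errors contribute $O(\log t)$ to $T_2(t)$. The mean of $|F_{t/P}(au)|$ over
$u\in G$ is at most $\|F_{t/P}\|$, so \eqref{eq:primes} and
Proposition~\ref{prop:mean} give
\begin{align*}
 T_2(t)&\leq\sum_P\big(\log2+O(\eta_P)\big)\|F_{t/P}\|+O(\log t)\\
 &\leq\frac{C\log2}{\sqrt q}\sum_P\log\frac tP
 +O\bigg(\frac{\log t}{\sqrt q}\sum_P\eta_P+\log t\bigg).
\end{align*}
The result follows, since
\[
 \log2\sum_P\log\frac tP\leq\int_1^t\log\frac ts\,\frac{\d s}s
 =\frac{\log^2t}2,
 \qquad
 \sum_P\eta_P\ll\sum_{j\geq1}\min\Big(1,\frac q{j^2}\Big)\ll\sqrt q.
 \qedhere
\]
\end{proof}

\section{Completion of the proof}\label{sec:completion}

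\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inserting Propositions~\ref{prop:small} and~\ref{prop:large} into
\eqref{eq:decomposition}, we obtain
\begin{equation}\label{eq:T}
 |T(t)|\leq\frac C2\,\frac{\log^2t}{\sqrt q}+O(\log t+\log^2q)
 \qquad(t\geq y).
\end{equation}
By partial summation,
\[
 L_f(x,a/q)=L_f(y,a/q)-\frac{T(y)}{\log y}+\frac{T(x)}{\log x}
 +\int_y^x\frac{T(t)}{t\log^2t}\,\d t.
\]
The first two terms are trivially $O(\log q)$. The main term of
\eqref{eq:T} contributes at most $C(\log x)/(2\sqrt q)$ to each of the last
two. Its error term contributes
\[
 \ll1+\frac{\log^2q}{\log x}
 +\int_y^x\frac{\log t+\log^2q}{t\log^2t}\,\d t
 \ll\log q+\log\log x.
\]
This gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gou}]
Considering the cases $q\geq\log x$ and $q<\log x$ in turn, we see that
\[
 \log\log x\leq\log q+\frac{\log\log x}{\sqrt{\log x}}\cdot
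 \frac{\log x}{\sqrt q}.
\]
So both upper bounds follow from \eqref{eq:main}.

The optimality of the constants is due to Granville and Lamzouri (see
\cite[Example~1.7]{GL} and the discussion before it), and we verify it
directly. If $f$ has period $q$, then
\[
 L_f(x,1/q)=\frac Sq\log x+O_q(1),\qquad S:=\sum_{v\bmod q}f(v)\e(v/q).
\]
Keeping $q$ fixed and letting $x\to\infty$, it suffices to find such an $f$
in each class with $|S|=C\sqrt q$. Let $r\geq5$ be any prime and let $\chi$
be a nonprincipal character modulo $r$. In the completely multiplicative
class, take $q=r$ and $f=\chi$, so that $|S|=\sqrt q$. In the general
class, take $q=6r$ and $f(n)=\mu((n,6))\chi(n)$. Writing $v=rb+6c$, with
$b$ modulo $6$ and $c$ modulo $r$, we get
\[
 S=\chi(6)\tau(\chi,1)\sum_{b\bmod6}\mu((b,6))\e(b/6)
 =4\chi(6)\tau(\chi,1).
\]
Hence $|S|=4\sqrt r=(4/\sqrt6)\sqrt q$, as required.
\end{proof}

\end{document}
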